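# Proper perfect forests with any number of even vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proper k-perfect forest of a graph is a spanning forest of induced trees with no isolated vertex and exactly k vertices of even degree. Scott determined the connected graphs that have one for k = 0, and Gutin and Yeo did so for k = 1. We give an exact characterization for k = 2, and for all k a min–max theorem that holds up to a constant factor. As a consequence, existence can be decided in time $2^{O(k\log k)}n^{O(1)}$. When k is part of the input the problem is NP-complete.

## 1. Introduction

Graphs are finite and simple, and $|G|$ is the order of $G$. We identify a vertex set with the subgraph it induces, and write $D+x$ for $D\cup\{x\}$. A clique, block or component is *odd* or *even* according to its order.

Throughout, a **forest of $G$** means a spanning forest each of whose trees is an induced subgraph of $G$. It is *proper* if it has no isolated vertex, and *k-perfect* if exactly $k$ vertices have even degree. A *block graph* is a connected graph whose blocks are complete. Let $\mathcal B$ be the class of block graphs all of whose blocks are odd, including $K_1$.

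### Known results

**Theorem S** (Scott [6] for $T=V(G)$; Gutin and Yeo [3] in general). *If $G$ is connected and $T\subseteq V(G)$ has even size, then $G$ has a forest whose set of odd-degree vertices is $T$.*

**Theorem GY** (Gutin and Yeo [3]). *A connected graph of odd order has a proper 1-perfect forest if and only if it is not in $\mathcal B$.*

In particular, every connected graph outside $\mathcal B$ has a proper forest. The class $\mathcal B$ appeared earlier as the obstruction to partitions into nontrivial induced stars (Saito and Watanabe [5]). In related work, Bozeman [1] determined the connected outerplanar $n$-vertex graphs that cannot be partitioned into fewer than $\lceil n/2\rceil$ induced trees.

Theorems S and GY settle the existence of proper $k$-perfect forests for $k\le1$. To our knowledge, neither a characterization nor a polynomial algorithm was known for any $k\ge2$.

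### New results

For connected $G$, let $\kappa(G)$ be the largest $k$ for which $G$ has a proper $k$-perfect forest, with $\kappa(G)=-1$ if there is none. This number answers the question for every $k$.

**Proposition 1.** *A connected graph $G$ has a proper $k$-perfect forest if and only if $0\le k\le\kappa(G)$ and $k\equiv|G|\pmod2$.*

A *link* between $x$ and $y$ is an odd component $Q$ of $G-x-y$ such that $Q+x+y$ is a clique. We use three reductions, each of which preserves $\kappa$.

- **(R1)** If an even clique $Q$ is a component of $G-x$ and $x$ is adjacent to all of $Q$, delete $Q$.
- **(R2)** If an odd clique $Q$ with $|Q|\ge3$ is a component of $G-x$, delete all of $Q$ except one neighbour of $x$.
- **(R3)** Let $x_0,\dots,x_3$ be distinct vertices. Let $Q_1,Q_2,Q_3$ be disjoint sets avoiding them, with $Q_i$ a link between $x_{i-1}$ and $x_i$. If $N(x_i)=Q_i\cup Q_{i+1}\cup\{x_{i-1},x_{i+1}\}$ for $i=1,2$, delete $Q_2$ and contract $x_1x_2$.

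A graph is *reduced* if none of these applies. Note that $G\in\mathcal B$ exactly when (R1) reduces $G$ to $K_1$.

A *necklace* of length $t\ge2$ has its vertices partitioned into *joints* $x_1,\dots,x_t$ and odd sets $Q_1,\dots,Q_t$. It is the union of the complete graphs on the sets $Q_i+x_i+x_{i+1}$, with indices modulo $t$.

**Theorem A (the case k = 2).** *Let $G$ be connected of even order, and obtain $H$ by applying (R1) and (R2) as long as possible. Then $G$ has no proper 2-perfect forest if and only if $H$ is one of the following:*

- *(a) a star with an odd number of edges;*
- *(b) a necklace;*
- *(c) a necklace of length 2 with the edge $x_1x_2$ deleted;*
- *(d) an even complete graph with the edges of one triangle deleted.*

For general $k$, call $X\subseteq V(G)$ a *barrier* if every component of $G-X$ is a clique. A vertex of $X$ *splits* such a component $Q$ if it has both a neighbour and a non-neighbour in $Q$. Let $s(Q)$ be the number of vertices that split $Q$. The *cost* of $X$ is $|X|+\sum_Qs(Q)$, and $\beta(G)$ is the minimum cost of a barrier.

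**Theorem B (all k).** *Every reduced connected graph $G$ satisfies*
$$\kappa(G)\le3\beta(G)\qquad\text{and}\qquad\beta(G)\le15000\,(\kappa(G)+1).$$

Thus, after reduction, parity and barriers of cost $O(k)$ are the only obstructions to a proper $k$-perfect forest. We have not optimized the constant. Although Theorem B is approximate, it yields an exact algorithm.

**Theorem C.** *Whether a connected $n$-vertex graph has a proper $k$-perfect forest can be decided in time $2^{O(k\log k)}n^{O(1)}$. With $k$ in the input, the problem is NP-complete on bipartite graphs. It has no kernel of size polynomial in $k$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

Theorem A also extends Bozeman's characterization from outerplanar graphs to all graphs.

**Corollary D.** *The minimum number of induced trees partitioning a connected $n$-vertex graph equals $\lceil n/2\rceil$ if and only if (R1) and (R2) reduce the graph to $K_1$, $K_2$, or a graph of type (b) or (c).*

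## 2. Preliminaries

A vertex of a forest is *inner* if its degree is at least 2, and *even* if its degree is even and positive. A graph, connected or not, is *rich* if it has a proper forest with an even vertex. We use three simple facts freely.

- In a forest $F$, each vertex has at most one $F$-neighbour in any clique. In particular, $F$ meets each clique in a matching.
- If $G$ is the union of two graphs with one common vertex, the forests of $G$ are exactly the unions of a forest of each. We call this *gluing*. Hence the forests of a block graph are obtained by choosing a matching in each block.
- If $V(G)$ is partitioned into sets that have proper forests, and one of the sets is rich, then $G$ is rich.

**Proof of Proposition 1.** The parity condition is necessary by the handshake lemma. It suffices to turn a proper forest with $k\ge2$ even vertices into one with $k-2$.

If some tree has two even vertices, choose a closest such pair and delete the edges of the path between them. The ends get odd degree. The interior vertices had odd degree at least 3, and still have odd degree.

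Otherwise, each odd tree has one even vertex and each even tree has none. Take a shortest sequence of trees, consecutive ones adjacent in $G$, that joins two odd trees. Its union is connected and has even order. Replace these trees by a 0-perfect forest of the union. ∎

**Lemma 2.** *Let $H\in\mathcal B$.*

1. *Every forest of $H$ has at most $(|H|-1)/2$ edges. So it has an isolated vertex, and at least two if it has an inner vertex.*
2. *$H-v$ has a perfect matching for every vertex $v$.*
3. *If $|H|\ge3$ and $v$ is not a cut vertex, then $H-v$ is a block graph whose unique even block is $N(v)$. For distinct $q,q'\in N(v)$, the graph $H-\{v,q,q'\}$ has a perfect matching.*
4. *If $u,w$ are distinct and non-adjacent, then $H-u-w$ is rich.*

*Proof.* A forest has at most $(|B|-1)/2$ edges in a block $B$, and these numbers sum to $(|H|-1)/2$. This gives (1).

For (2), take in each block any matching that misses only the vertex nearest to $v$. In (3), the only block containing $v$ is $N(v)+v$, and its matching may be chosen to contain $qq'$.

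For (4), no block contains both $u$ and $w$. So each component of $H-u-w$ has an even block of the form $B-u$ or $B-w$, and hence has a proper forest. The total order is odd, so there is an even vertex. ∎

Thus $\kappa(G)=-1$ exactly when $G\in\mathcal B$. We also need the following observation.

**(L)** *Let an odd clique $Q$ be a component of $G-x-y$, with $x$ and $y$ adjacent to all of $Q$. In a proper forest $F$, exactly one vertex $q\in Q$ has an $F$-neighbour in $\{x,y\}$, and $F$ matches $Q-q$ perfectly. If $Q$ is a link, then $q$ is a leaf and $xy\notin F$.*

Indeed, the vertices of $Q$ with an $F$-neighbour in $\{x,y\}$ are exactly those missed by the matching $F[Q]$. Their number is odd and at most two. The last assertion holds because $F$ meets the clique $Q+x+y$ in a matching.

**Lemma 3.** *Each reduction preserves $\kappa$. Moreover, (R1) and (R2) do not change whether every proper forest is a perfect matching.*

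*Proof.* In (R1), a proper forest meets $Q+x$ in a matching that covers $Q$. By parity this is a perfect matching of $Q$.

In (R2), some $q\in Q$ is missed by the matching $F[Q]$. So $qx\in F$, this is the only $F$-edge from $x$ to $Q$, and $Q-q$ is perfectly matched. Thus $Q$ acts exactly as one leaf at $x$.

In (R3), each link contributes one leaf to one of its ends, by (L). The interior vertices $x_1,x_2$ need a leaf each. So exactly one of the following holds:

- $x_0$ receives a leaf, and the interior vertices have degree 1;
- $x_3$ receives a leaf, and the interior vertices have degree 1;
- neither receives a leaf, and exactly one interior vertex is even.

The same three alternatives describe the shortened chain, and each can be realized in either chain. Trees through interior vertices stay inside the chain and avoid $x_0,x_3$. So proper forests transfer in both directions with the same number of even vertices. ∎

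The next lemma is a rooted strengthening of Theorem GY.

**Lemma 4.** *Let $D$ be connected of even order, and let $x\notin D$ have a neighbour in $D$. If $D+x\notin\mathcal B$, then $D+x$ has a proper forest with an even vertex in $D$.*

*Proof.* Suppose not. Then $x$ is the unique even vertex of every proper forest of $D+x$. Choose a proper forest $F$ with $L=N_F(x)$ as small as possible. Every $a\in L$ is a leaf, since otherwise deleting $xa$ makes $a$ even. So $L$ is independent, and each component of $D-L$ is a union of even trees of $F$.

Since $D$ is connected, some component $K$ of $D-L$ has distinct neighbours $a,b\in L$. If $|L|>2$, using a 0-perfect forest on $K+a+b$ decreases $|L|$. So $L=\{a,b\}$.

The forest $F-(K+a)$ is proper, so $K+a$ is not rich. Hence $K+a\in\mathcal B$, and likewise $K+b\in\mathcal B$. By Lemma 2(3), $a$ and $b$ have the same neighbourhood in $K$. It contains vertices $q,q'$ such that $K-q-q'$ has a perfect matching.

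Use this matching on $K-q-q'$. If $x$ is not adjacent to $q$, cover $\{x,a,b,q,q'\}$ by the induced paths $xaq$ and $bq'$. Otherwise use $xq$ and $aq'b$. Either way a vertex of $D$ is even, a contradiction. ∎

Isolated vertices can be repaired at unit cost.

**Lemma 5.** *Let $G\notin\mathcal B$ be connected, and let $F$ be a forest of $G$ with $z$ isolated vertices. Then $G$ has a proper forest, with at least as many edges as $F$, in which all but at most $z$ inner vertices of $F$ keep their degree.*

*Proof.* If $F$ has no inner vertex, any proper forest will do. Otherwise, by induction, it suffices to decrease $z$ without losing edges and while changing the degree of at most one inner vertex.

Let $u$ be isolated. Take a shortest sequence $\{u\}=T_0,T_1,\dots,T_r$ of distinct trees, consecutive ones adjacent in $G$, with $r\ge1$ and $|T_r|\ne2$.

Suppose $r\ge2$. Then $T_1=\{w,w'\}$, where $w$ has a neighbour in $T_2$. If $T_1+u$ is a path, make it a tree and we are done. Otherwise it is a triangle. Replace $ww'$ by $uw'$ and continue from the isolated vertex $w$, for which $r$ is smaller.

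Suppose $r=1$. If $u$ has exactly one neighbour in $T_1$, add that edge. Otherwise $|T_1|\ge3$. Root $T_1$ at an inner vertex and let $w$ be a deepest neighbour of $u$ in $T_1$; it is not the root. Replace the edge from $w$ to its parent by $uw$. Both resulting trees are induced. In $T_1$ only the parent changes degree, and it was inner, so it does not become isolated. ∎

## 3. The case k = 2

The following lemma is a variant of the one in Lovász's proof of Brooks' theorem [4].

**Lemma 6.** *Every 2-connected non-complete graph $H$ has an induced three-vertex path $S$ such that $H-S$ is connected.*

*Proof.* Suppose first that there are a vertex $x$ and a nonempty connected set $Y\not\ni x$ such that $x$ has neighbours in two components $D_1,D_2$ of $H-x-Y$. Choose $w_i\in N(x)\cap D_i$ at maximum distance from $Y$ in $H-x$.

Every component of $D_i-w_i$ has a neighbour in $Y$. Otherwise, as $w_i$ is not a cut vertex, that component would contain a neighbour of $x$, and this neighbour would be farther from $Y$ than $w_i$. All other components of $H-x-Y$ have neighbours in $Y$, since $x$ is not a cut vertex. So $S=w_1xw_2$ works.

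If $H$ has a 2-cut $\{x,y\}$, apply this with $Y=\{y\}$. Otherwise take any induced path $acb$. Either it works, or we can take $x=a$ and $Y=\{b,c\}$. ∎

**Lemma 7.** *Let $H$ be connected with $\kappa(H)=0$, and suppose (R1) does not apply. Then one of the following holds:*

- *for some vertex $x$, every component of $H-x$ is an odd clique;*
- *$H$ is 2-connected and has an induced three-vertex path $S$ with $H-S\in\mathcal B$.*

*Proof.* The graph $H$ has even order and is not rich. If it is complete, the first outcome holds. If it is 2-connected and not complete, take $S$ from Lemma 6. Then $H-S$ has no proper forest, so the second outcome holds.

Now let $x$ be a cut vertex. For each component $D$ of $H-x$ we have $D+x\notin\mathcal B$, since otherwise an end-block would allow (R1). So each $D+x$ has a proper forest. If some $D$ were even, Lemma 4 and gluing would make $H$ rich. Hence every $D$ is odd.

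By gluing, $H-D$ has a proper forest. So $D$ is not rich, and $D\in\mathcal B$. Suppose $x$ has non-adjacent neighbours $u,w\in D$. Glue the path $uxw$ to a proper forest of $H-D$. By Lemma 2(4), $H$ is then rich, a contradiction.

So $N(x)\cap D$ lies in one block of $D$. Any other end-block would allow (R1), so $D$ is a clique. ∎

Let $\mathcal A$ be the class of block graphs with at most one even block.

**Corollary 8.** *If $D$ is connected and $\kappa(D)=0$, there is a set $Y$ with $1\le|Y|\le3$ such that all components of $D-Y$ are in $\mathcal A$.*

*Proof.* Apply (R1) exhaustively, and take $Y=\{x\}$ or $Y=S$ from Lemma 7. Undoing one application of (R1) either creates a new component that is a clique, or adds an odd complete block to an existing component. ∎

### Proof of Theorem A

By Proposition 1 and Lemma 3, we must show that $H$ is not rich exactly when it is in the list.

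**The listed graphs are not rich.** This is clear for (a). In (d), an even vertex lies outside the deleted triangle and has two $F$-neighbours in it. Even vertices come in pairs, and two of them would be adjacent and share an $F$-neighbour. This is impossible.

For (b) and (c), apply (L) to get vertices $q_i\in Q_i$. Each $q_i$ is a leaf: in (c), otherwise the 4-cycle $x_1q_1x_2q_2$ would lie in one tree. No $F$-edge joins two joints. So the degrees of the $t$ joints sum to $t$, and every proper forest is a perfect matching.

**There are no others.** Suppose $H$ is not rich. The first outcome of Lemma 7 gives (a), because (R2) does not apply. So assume that $H$ is 2-connected, $S=acb$ is an induced path, and $O=H-S\in\mathcal B$.

Let $N_a,N_b,N_c$ be the neighbourhoods of $a,b,c$ in $O$. Both $N_a$ and $N_b$ are nonempty. A *cell* is a block of $O$ or a single vertex of $O$, so cells have odd size. We prove three claims, which also hold with $a$ and $b$ exchanged.

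**(i) $N_a$ is a clique.** If $u,w\in N_a$ are non-adjacent, the parts $uaw$, $cb$ and $O-u-w$ show that $H$ is rich.

**(ii) If $u\in N_a\triangle N_c$, then $N_b\cup\{u\}$ is a cell.** We may assume $N_b\ne\{u\}$. The clique $N_b-u$ lies in one component $K$ of $O-u$, and all components of $O-u$ are even. The set $\{a,c,u\}$ induces a path, and $K+b$ is the only odd component of $H-\{a,c,u\}$. So $K+b\in\mathcal B$. Also $K+u\in\mathcal B$. By Lemma 2(3), $N_b-u=N(u)\cap K$, and this set together with $u$ is a block of $O$.

**(iii) $N_a\triangle N_b\subseteq N_c$. If $N_a\not\subseteq N_b$, then $N_a$ is a cell.** If $u$ violated the first assertion, $S+u$ would be an induced four-vertex path. As $O-u$ has a perfect matching, $H$ would be rich. For the second assertion, any $u\in N_a\setminus N_b$ lies in $N_b\triangle N_c$, so (ii) applies with $a,b$ exchanged.

*Case 1: neither of $N_a,N_b$ contains the other.* Both are cells. A vertex $u\in N_c\setminus(N_a\cup N_b)$ would make $N_b+u$ a cell of even size. Hence
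$$N_a\triangle N_b\subseteq N_c\subseteq N_a\cup N_b.$$
If $O$ is a clique, then $N_a,N_b$ are distinct singletons and $H$ is a necklace of length 3.

Otherwise, by 2-connectivity, each end-block of $O$ contains a vertex of $N_a\cup N_b$ that is not a cut vertex of $O$. A cell contains non-cut vertices of at most one block. So the blocks of $O$ form a chain $B_1,\dots,B_t$. Here $N_a$ is $B_1$ or a non-cut vertex of $B_1$, and $N_b$ is $B_t$ or a non-cut vertex of $B_t$.

If $N_c=N_a\cup N_b$, then $H$ is a necklace with $c$ as a joint. If not, there is a vertex $w\in(N_a\cap N_b)\setminus N_c$. Then $t=2$, $N_a=B_1$ and $N_b=B_2$, and $H$ has type (c) with joints $c,w$.

*Case 2: $N_b\subseteq N_a$, without loss of generality.* If $u\in N_c\setminus N_a$, then $N_a+u$ is a block by (ii). In that case $|N_a|\ge2$, so it is the unique block containing $N_a$. Thus all three neighbourhoods lie in one block, and 2-connectivity forces $O$ to be a clique. If $|O|=1$, then $H$ is $K_4-e$ or $C_4$, of type (b) or (c). Assume $|O|\ge3$.

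Suppose $N_b=\{w\}$. By (ii), $N_a\triangle N_c\subseteq\{w\}$. Since $w$ is not a cut vertex of $H$, we have $N_a\ne\{w\}$. By (iii), $N_a=O$, and so $N_c\supseteq O-w$. Then $H$ has type (b) or (c), with joints $c,w$ and cliques $\{b\}$ and $O-w+a$.

Suppose $|N_b|\ge2$. For each $w\in N_b$ the path $awb$ is induced, so $O-w+c$ is disconnected or in $\mathcal B$. Hence $N_c-w$ is $\emptyset$ or $O-w$. Using two choices of $w$ and $|O|\ge3$, we get $N_c\in\{\emptyset,O\}$.

- If $N_c=\emptyset$, then (iii) and (ii) give $N_a=N_b=O$. So $H$ has type (c) with joints $a,b$.
- If $N_c=O$, then $N_a\ne O$, since otherwise (R2) applies at $b$. So $N_a$ is not a cell, and $N_a=N_b$ by (iii). By (ii), $N_b=O-u$ for some $u$. So $H$ has type (d), with missing triangle $abu$. ∎

**Proof of Corollary D.** A forest with $e$ edges has $n-e$ trees. For $G\in\mathcal B$ the minimum is $(n+1)/2$, by Lemma 2. For other graphs it is attained by a proper forest, by Lemma 5. So it equals $\lceil n/2\rceil$ exactly when every proper forest is a perfect matching.

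By Lemma 3, it remains to check this property on the list in Theorem A. It holds for $K_2$, (b) and (c). It fails for larger stars, and for (d), which splits into $K_{1,3}$ and a matching. ∎

## 4. Proof of Theorem B

The only reduced graph in $\mathcal B$ is $K_1$, for which $\kappa=-1$ and $\beta=0$. So let $G\notin\mathcal B$ be reduced, and write $\kappa=\kappa(G)$.

### The inequality κ ≤ 3β

Let $X$ be a barrier and $F$ a proper forest. Each component of $F-X$ has at most two vertices. Since $F$ is acyclic, at most $|X|$ of these components send two or more $F$-edges to $X$. Together with $X$ they contain at most $3|X|$ vertices.

Any other even vertex $q$ is the middle of a path $xqq'$ of $F$, where $x\in X$ and $q,q'$ lie in a component $Q$ of $G-X$. Then $x$ splits $Q$, and the pair $(x,Q)$ determines $q$. So $F$ has at most $3|X|+\sum_Q s(Q)$ even vertices.

### The reverse inequality

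Let $\iota$ be the maximum number of inner vertices in a proper forest of $G$. We first bound $\iota$ in terms of $\kappa$, and then build a barrier of cost $O(\iota+1)$ in three steps.

**Step 1: $\iota\le10\kappa+1$.**

Let $F$ be a proper forest. Call a tree of $F$ *big* if it has at least three vertices. A *claw* is a big tree that is a star with an odd number of leaves.

*Big trees other than claws.* Such a tree $T$, with $m$ inner vertices, has a proper forest with at least $m/3$ even vertices. For $m=1$, take $T$ itself.

For $m\ge2$, root $T$ at an inner vertex adjacent to a leaf. At least $\lceil(m-1)/2\rceil\ge m/3$ non-root inner vertices have the same depth parity. For each of these that has odd degree, delete the edge to its parent. They are now all even, and no vertex is isolated. Doing this in all such trees shows that they contain at most $3\kappa$ inner vertices in total.

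Call a claw $S$ with centre $c$ *closed* if the components of $G-c$ that meet $S$ meet no other big tree. Otherwise call it *open*.

*Closed claws.* For a closed claw, the union $U$ of those components consists of the leaves of $S$ and some two-vertex trees. So $|U|$ is odd, and $U$ contains no centre of a claw.

Let $C$ be the set of centres of closed claws, and suppose $C\neq\emptyset$. Choose $C'\subseteq C$ with $|C'|\ge|C|-1$ and $|C'|\equiv|G|\pmod2$. By Theorem S, some forest has $V(G)\setminus C'$ as its set of odd-degree vertices. In this forest an edge leaves each set $U$, by parity, and it must end at the corresponding centre. So the forest is proper, and $|C|\le\kappa+1$.

*Open claws.* For each open claw $S$, a shortest path in $G-c$ from its leaves to another big tree joins a leaf $\ell_S$ to a big tree $\varphi(S)$. Its interior lies in two-vertex trees.

The graph with edges $S\varphi(S)$ is 3-colourable, since each of its subgraphs has at most as many edges as vertices. So some set $J$ contains at least a third of the open claws and satisfies $\varphi(J)\cap J=\emptyset$.

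Delete from $G$ the stars $S-\ell_S$ for $S\in J$, and let $R$ be a remaining component. The isolated vertices of $F[R]$ are the vertices $\ell_S$, $S\in J$, that lie in $R$. If $R$ contains such an $\ell_S$, it also contains the big tree $\varphi(S)$. By Lemma 2(1), every $R\in\mathcal B$ therefore contains at least two of these vertices. So at most $|J|/2$ components are in $\mathcal B$.

Give each of these components a matching missing one vertex, and each other component a proper forest. With the stars $S-\ell_S$, this is a forest of $G$ with at least $|J|$ even vertices and at most $|J|/2$ isolated ones. Lemma 5 gives $|J|\le2\kappa$. So there are at most $6\kappa$ open claws.

Adding the three bounds proves Step 1.

**Covers.** The remaining steps use one inequality. Let $X\ne\emptyset$, and let $D$ be a component of $G-X$. A *cover* of $D$ is a forest of $G[D\cup X]$ in which no vertex of $D$ is isolated and no tree has two vertices of $X$. Its *gain* is its number of inner vertices in $D$.

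Every $D$ has a cover. If $D\notin\mathcal B$, use a proper forest of $D$. Otherwise use one edge from $D$ to $X$ together with Lemma 2(2).

The union of one cover for each component is a forest of $G$ whose isolated vertices all lie in $X$. By Lemma 5, for any choice of covers,
$$\text{total gain}\le\iota+|X|.\tag{$*$}$$

**Step 2: there is a nonempty set $X_2$ with $|X_2|\le15\iota+3$ such that all components of $G-X_2$ are in $\mathcal A$.**

If $\iota=0$, this is Corollary 8. Otherwise take a proper forest $F$ with $\iota$ inner vertices. Let $X_1$ consist of these vertices and two $F$-neighbours of each, so $|X_1|\le3\iota$.

Let $D$ be a component of $G-X_1$. Then $F-D$ is a proper forest of $G-D$ with the same inner vertices as $F$. By the maximality of $\iota$, $D$ is not rich.

If $D\notin\mathcal A$, it follows that $D$ is even and $\kappa(D)=0$. Choose $x\in X_1$ with a neighbour in $D$. Lemma 2(3) gives $D+x\notin\mathcal B$, so Lemma 4 gives a cover of positive gain. By $(*)$, at most $4\iota$ components lie outside $\mathcal A$. Add to $X_1$ the at most three vertices that Corollary 8 provides in each of them.

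**Step 3: there is a barrier $X_3\supseteq X_2$ with $|X_3|\le207\iota+39$.**

We add to $X_2$ all cut vertices of the components of $G-X_2$. The result is a barrier, so it remains to count these cut vertices. Call a vertex *marked* if it has a neighbour in $X_2$.

Let $D$ be a component with at least two blocks. If $D$ has an even block, call it $B_0$. Otherwise let $B_0$ be an end-block. In that case $B_0$ contains a marked non-cut vertex $r$, since (R1) does not apply.

For a block $B\ne B_0$, its *top* is its vertex nearest to $B_0$, and $B^\circ$ is $B$ without its top. The sets $B^\circ$ have even size, and together with $B_0$ they partition $D$. The *parent* of a cut vertex in $B^\circ$ is the top of $B$. This arranges the cut vertices of $D$ into rooted trees. Call a cut vertex *live* if it is the top of a block $B$ such that $B^\circ$ has a marked vertex.

*Counting live vertices.* Using depth parity, choose a set $\Lambda$ of at least half the live vertices of $D$, none the parent of another. For each $c\in\Lambda$, choose a block $B_c$ with top $c$ and a marked vertex $m_c\in B_c^\circ$. Take perfect matchings of:

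- $B_0$ if it is even, and $B_0-r$ otherwise;
- $B_c-m_c$ for each $c\in\Lambda$;
- $B^\circ$ for every other block $B$.

No $m_c$ lies in $\Lambda$, because its parent would be $c$. It follows that the isolated vertices of the resulting forest of $D$ are exactly the $m_c$ and, if defined, $r$.

These vertices are pairwise non-adjacent. Indeed, adjacency of $m_c$ and $m_d$ would force $m_c=d$ or $m_d=c$, and all neighbours of $r$ in $D$ lie in $B_0$. Joining each of them to one neighbour in $X_2$ therefore gives a cover. Every $c\in\Lambda$ is matched in two blocks, so the gain is at least $|\Lambda|$. By $(*)$, the total number $\lambda$ of live vertices over all components satisfies
$$\lambda\le2(\iota+|X_2|).$$

*Counting the other cut vertices.* Let $c$ be a cut vertex that is not live. For every block $B$ with top $c$, the set $B^\circ$ contains a cut vertex, since (R1) does not apply. So all childless cut vertices are live. Consequently at most $\lambda$ cut vertices have two or more children.

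Call a cut vertex *plain* if it is not live and has exactly one child. At most $2\lambda$ cut vertices are not plain.

A plain vertex $c$ with child $c'$ is the top of exactly one block $B$. The vertex $c'$ is unmarked, and $B-c-c'$ is a link between $c$ and $c'$ in $G$. So three consecutive plain vertices, together with the child of the last, would allow (R3). Hence every plain vertex is the parent or grandparent of a non-plain one.

There are therefore at most $6\lambda\le192\iota+36$ cut vertices, which proves Step 3.

**Step 4: there is a barrier of cost at most $7|X_3|+6\iota$.**

Let $Q$ be a component of $G-X_3$. A *hook* is an induced path $xqq'$ with $x\in X_3$ and $q,q'\in Q$. For each $Q$ separately, choose a maximal family of vertex-disjoint hooks, and let $\mu(Q)$ be its size.

We claim that $Q$ has a cover of gain at least $\mu(Q)/2$. This is trivial if $\mu(Q)=0$. If $Q$ is even, use the hooks and match the rest of $Q$. If $Q$ is odd and $\mu(Q)\ge2$, shorten one hook to its edge $xq$, keep the others, and match the rest. The gain is then $\mu(Q)-1$.

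In the remaining case $Q$ is odd, $\mu(Q)=1$ and $|Q|\ge3$. It suffices to find a hook and a disjoint edge between $X_3$ and $Q$. Since (R1) and (R2) do not apply, no single vertex meets all edges between $X_3$ and $Q$. So there are disjoint edges $xq$ and $yq'$ with $x,y\in X_3$ and $q,q'\in Q$.

If $x$ or $y$ has a non-neighbour in $Q-q-q'$, we are done. Otherwise pick $w\in Q-q-q'$. If $x$ is not adjacent to $q'$, use the hook $xqq'$ and the edge $yw$. If it is, then $x$ is adjacent to all of $Q$ and lies in no hook. Take any hook and join $x$ to a third vertex of $Q$. This proves the claim.

By $(*)$, $\sum_Q\mu(Q)\le2(\iota+|X_3|)$. Add all vertices of the chosen hooks to $X_3$. The added vertices split no component. By maximality, what remains of $Q$ can be split only by the $\mu(Q)$ vertices of $X_3$ in its hooks. So the new barrier has cost at most
$$|X_3|+3\sum_Q\mu(Q)\le7|X_3|+6\iota.$$

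Combining the four steps,
$$\beta(G)\le1455\,\iota+273\le14550\,\kappa+1728\le15000(\kappa+1).\qquad∎$$

## 5. Proof of Theorem C

### The algorithm

By Proposition 1, after a parity check we need only decide whether $\kappa(G)\ge k$. Apply the reductions exhaustively. This takes polynomial time, since each is found by trying at most four vertices and each decreases the order.

Greedily find a maximal family of disjoint induced three-vertex paths. Every barrier meets each of them. So if there are more than $15000(k+1)$ paths, Theorem B gives $\kappa(G)>k$. Otherwise their union is a barrier $X$ of size $h=O(k+1)$. We now compute $\kappa(G)$ exactly in time $h^{O(h)}n^{O(1)}$.

Try each partition $P_1,\dots,P_r$ of $X$, and give the vertices of $P_i$ label $i$. We seek labels in $\{0,\dots,r\}$ for the other vertices such that:

- each nonzero label class induces a tree with at least two vertices;
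- each component of $G-X$ has an even number of vertices labelled 0.

These labellings describe exactly the proper forests, up to the pairing of vertices labelled 0. The reason is that a tree avoiding $X$ is a single edge inside a clique.

Process the cliques of $G-X$ one after another, one vertex at a time. The *partial forest* consists of the edges of $G$ between already labelled vertices with the same nonzero label. Discard any labelling that creates a cycle.

The *active* vertices are those of $X$ and those of the current clique that have received a nonzero label. The current clique has at most two active vertices of each label, and we name them by label and order of arrival. A *state* records:

- the partition of the active names into components of the partial forest;
- whether each active vertex has degree zero, odd, or positive even;
- the parity of the number of zero labels in the current clique.

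There are at most $3h$ active vertices, so there are $h^{O(h)}$ states. A new vertex $v$ with label $i\ne0$ is joined exactly to $N(v)\cap P_i$ and to the active vertices of label $i$ in the current clique. So the next state, and whether a cycle appears, depend only on the old state, $v$ and $i$.

When a clique is finished, require that it has an even number of zero labels and that each of its active vertices is connected to $X$ in the partial forest. Then count its even vertices and deactivate its vertices. For each state keep the largest count so far.

At the end, require that each $P_i$ lies in one component and that no vertex of $X$ is isolated, and add the number of even vertices of $X$. The maximum over all partitions and states is $\kappa(G)$, which is $-1$ if no state survives.

### Hardness

Membership in NP is clear. Take a CNF formula with variables $v_1,\dots,v_m$, in which no clause is empty or contains a variable twice. Build a connected bipartite graph with one side
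$$X=\{r\}\cup\{v_i,t_i,f_i:1\le i\le m\}.$$
Call the pairs $\{v_i,t_i\}$ and $\{v_i,f_i\}$ *special*. The other side consists of:

- one *selector* for each special pair, adjacent to both its members;
- two *guards* for every other pair in $X$, adjacent to both its members;
- one vertex for each clause, adjacent to $v_i,f_i$ for each of its literals $v_i$, and to $v_i,t_i$ for each of its literals $\bar v_i$;
- one pendant vertex at each vertex of $X$, and one more at $r$ if needed to make the order odd.

Put $k=4m+1=|X|+m$.

Suppose there is a proper $k$-perfect forest. A tree containing a non-special pair of $X$ would contain both its guards, and hence a 4-cycle. So each tree meets $X$ in one vertex or in a special pair. A tree containing a special pair contains its selector, and so contains no other common neighbour of the pair.

Thus the even vertices outside $X$ are exactly these selectors, and there must be $m$ of them. Hence each $v_i$ shares a tree with $t_i$ or with $f_i$. Set $v_i$ true in the first case and false in the second. A clause vertex has exactly one neighbour in its own tree, so one of its literals is true.

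Conversely, take a satisfying assignment. Join each $v_i$ through a selector to $t_i$ if it is true, and to $f_i$ if it is false. Attach all other vertices outside $X$ as leaves:

- a pendant vertex goes to its neighbour, and an unused selector goes to its neighbour $t_i$ or $f_i$;
- a clause vertex goes to its neighbour $t_i$ or $f_i$ belonging to one true literal;
- a guard may go to either neighbour, since these lie in different trees.

All resulting trees are induced. For each $x\in X-r$, choose the attachment of one guard of $\{x,r\}$ so that $x$ is even. This gives $4m$ even vertices other than $r$. The order is odd, so $r$ is even too, and the forest is a proper $k$-perfect forest.

This proves NP-completeness. Fortnow and Santhanam [2] showed that, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, CNF satisfiability cannot be compressed in polynomial time to instances of any language whose size is polynomial in the number of variables. Since $k=4m+1$, a polynomial kernel would give such a compression. ∎

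## References

1. C. Bozeman, *On the tree cover number and the positive semidefinite maximum nullity of a graph*, arXiv:1810.09728.
2. L. Fortnow and R. Santhanam, *Infeasibility of instance compression and succinct PCPs for NP*, J. Comput. System Sci. 77 (2011), 91–106.
3. G. Gutin and A. Yeo, *Perfect forests in graphs and their extensions*, arXiv:2105.00254. Conference version in MFCS 2021, LIPIcs 202, 54:1–54:13.
4. L. Lovász, *Three short proofs in graph theory*, J. Combin. Theory Ser. B 19 (1975), 269–271.
5. A. Saito and M. Watanabe, *Partitioning graphs into induced stars*, Ars Combin. 36 (1993), 3–6.
6. A. D. Scott, *On induced subgraphs with all degrees odd*, Graphs Combin. 17 (2001), 539–553.
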